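\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Variational closed loops and the stabilization of underactuated mechanical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which underactuated mechanical systems can be stabilized by a feedback whose closed loop is variational, in the sense of the inverse problem of the calculus of variations. For analytic systems with one degree of underactuation, in any dimension and without symmetry, a variational and exponentially stable closed loop exists if and only if the linearization is controllable. For every higher degree of underactuation, and in every dimension, this is false. The Lagrangian necessarily depends on time and has an indefinite multiplier. We also obtain time-independent Lagrangians for controllable systems with one degree of underactuation: a Lyapunov stable variational closed loop in the analytic two-dimensional case, and a definite energy, dissipated by a Rayleigh function, in the general smooth case.
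\end{abstract}

\section{Introduction}

An unstable equilibrium of a mechanical system can often be made stable by feedback, even when there are fewer controls than degrees of freedom. The method of controlled Lagrangians of Bloch, Leonard and Marsden \cite{BLM} (see also \cite{BCLM}) looks for a feedback that keeps the equations in Euler--Lagrange form, with a new Lagrangian taken from a prescribed family. The conditions under which this succeeds are known as matching conditions.

Farr\'e Puiggal\'i and Mestdag \cite{FM} proposed to drop the prescribed family. They require only that the closed loop be variational, that is, equivalent to the Euler--Lagrange equations of some regular Lagrangian $L(t,q,\dot q)$. They treated systems with two degrees of freedom and an actuated cyclic variable whose coefficient in the kinetic energy is constant. For these they characterized, by a differential equation, the quadratic feedbacks that are variational, and they gave a criterion for Lyapunov stability modulo the symmetry. Asymptotic stability required a further, dissipative control. They asked whether the approach extends to higher dimensions, whether the cyclic variable can be removed without using dissipation, and when a system can be stabilized in Lagrangian form with a dissipation function. Farr\'e Puiggal\'i and Bloch \cite{FB} later found matching conditions in any dimension for one degree of underactuation, again with a symmetry along which the metric is constant.

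The results that need no symmetry concern Lagrangians of mechanical type. Auckly, Kapitanski and White \cite{AKW,AK} reduced the matching conditions to linear equations, which may have very few solutions near the equilibrium. Chang \cite{Chang1,Chang2} proved that a system with one degree of underactuation can be exponentially stabilized by energy shaping if and only if its linearization is controllable. His closed loop contains gyroscopic and dissipative forces, and need not be variational. Gharesifard \cite{Gh} avoided gyroscopic forces by allowing an indefinite metric. His shaped system has an oscillatory linearization, but it is conservative and therefore not asymptotically stable.

We consider systems
\begin{equation}\label{sys}
\frac{d}{dt}\frac{\partial \cL}{\partial \dot q}-\frac{\partial \cL}{\partial q}=u,\qquad
\cL=\tfrac12 a_{ij}(q)\dot q^i\dot q^j-V(q),
\end{equation}
with $n$ degrees of freedom and a positive-definite metric $a$. The force $u$ takes its values in a control subbundle of rank $n-r$, and $r$ is the degree of underactuation, $1\le r<n$. All results are local.

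Our main result, Theorem~\ref{main}, states that if (\ref{sys}) is analytic, $r=1$ and the linearization is controllable, then there is an analytic, time-independent feedback whose closed loop is both variational and exponentially stable. Controllability is necessary for exponential stabilization of any kind, so variationality imposes no further condition on the system. No symmetry is assumed, no differential equation is left as a hypothesis, and no force remains outside the Lagrangian. The Lagrangian is $e^{kt}K(q,\dot q)$, with the exponential factor used for damped oscillators by Caldirola \cite{Ca} and Kanai \cite{Ka}. In general $K$ cannot be quadratic in the velocities.

Section~\ref{secIP} sets up the problem. In Section~\ref{secCond} we show that the main result is sharp in two respects. The multiplier of an exponentially stable closed loop must depend on time and be indefinite. Moreover, whenever $2\le r<n$ there is a controllable polynomial system for which no smooth exponentially stabilizing feedback is variational. The main result is proved in Section~\ref{secExp}.

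The two sections after that deal with time-independent Lagrangians, and with the other two questions of \cite{FM}. In Section~\ref{secLyap} we remove the cyclic variable for $n=2$ without using dissipation. In Section~\ref{secAs} we show that every smooth controllable system with $r=1$ has a closed loop given by a Lagrangian with definite energy and a Rayleigh function, with no gyroscopic force. Section~\ref{secEx} contains examples, and the last section states what remains open.

\section{The inverse problem}\label{secIP}

We write $v=\dot q$ and $\xi=(q,v)$, and $O(m)$ denotes a smooth function that vanishes to order $m$ at $\xi=0$. Subscripts $q$ and $v$ denote partial derivatives, and $E(L)=\frac{d}{dt}L_v-L_q$. For a non-degenerate metric $g$, a function $U(q)$ and a vector field $Y$ we have the standard identity
\begin{equation}\label{noether}
Y\cdot E\big(\tfrac12 g(v,v)-U\big)=\frac{d}{dt}g(Y,v)-\tfrac12(\Lie_Yg)(v,v)+Y(U).
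\end{equation}

Let the vector fields $X_1,\dots,X_r$ span the annihilator of the control subbundle, and put $\theta^\alpha=a(X_\alpha,\cdot)$ and $W^\alpha=X_\alpha(V)$. A curve solves (\ref{sys}) for some control if and only if $X_\alpha\cdot E(\cL)=0$ for all $\alpha$. By (\ref{noether}) this reads
\begin{equation}\label{con}
\theta^\alpha\cdot\ddot q=F^\alpha(q,v),\qquad
F^\alpha=\tfrac12(\Lie_{X_\alpha}a)(v,v)-v^iv^j\partial_j\theta^\alpha_i-W^\alpha .
\end{equation}
We assume that $W^\alpha(0)=0$, so that the origin can be made an equilibrium. A \emph{feedback} is then the same as a smooth system $\ddot q=f(q,v)$ with $\theta^\alpha\cdot f=F^\alpha$ and $f(0,0)=0$. The control is recovered by substituting $f$ in $u=E(\cL)$. The origin is exponentially stable if and only if all eigenvalues of the linearized closed loop have negative real part.

As in \cite{Do,FM}, the closed loop is \emph{variational} if
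\[
g_{ij}(\ddot q^j-f^j)=E_i(L)
\]
for a smooth function $L(t,q,v)$ with invertible Hessian $g=L_{vv}$. The matrix $g$ is the \emph{multiplier}. We require $L$ to be defined for all $t\ge0$ and all $\xi$ in a neighborhood of the origin.

In the rest of this section $r=1$, and we drop the index $\alpha$.

\begin{lemma}\label{contr}
The linearization is controllable if and only if $\theta(0)$ and $dW(0)$ are linearly independent. If they are dependent, no feedback makes the origin exponentially stable.
\end{lemma}

\begin{proof}
The linearization is $\theta(0)\cdot\ddot q=-dW(0)\cdot q$, and the other $n-1$ accelerations are free. Put $x=\theta(0)\cdot q$. If the two forms are independent, we complete $x$ and $y=-dW(0)\cdot q$ to linear coordinates $(x,y,z)$. Then $\ddot x=y$, while $\ddot y$ and $\ddot z$ are free, and this system is controllable. Otherwise $\ddot x=cx$ for every feedback, and the eigenvalues $\pm\sqrt c$ cannot both have negative real part.
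\end{proof}

Let $k\ge0$ and let $K(q,v)$ have an invertible Hessian $K_{vv}$. The Euler--Lagrange equations of $e^{kt}K$ are the time-independent equations
\[
K_{vv}\ddot q+\cE_k(K)=0,\qquad \cE_k(K)_i=v^jK_{v^iq^j}+kK_{v^i}-K_{q^i}.
\]
They imply (\ref{con}) if and only if
\begin{equation}\label{match}
\cM_k(K):=Y_K\cdot\cE_k(K)+F=0,\qquad\text{where } Y_K=K_{vv}^{-1}\theta .
\end{equation}
This is a single equation for a single unknown function. If $\Gamma_K$ is the vector field of the Euler--Lagrange equations, the derivative of $\cM_k$ at $K$ in the direction of a function $U(q,v)$ is
\begin{equation}\label{lin}
Y_K\cdot\big(\cE_k(U)-U_{vv}K_{vv}^{-1}\cE_k(K)\big)=Y_K^i\big((\Gamma_K+k)U_{v^i}-U_{q^i}\big).
\end{equation}

\section{Conditions for variationality}\label{secCond}

In this section $r$ is arbitrary, and we assume that a feedback is variational and makes the origin exponentially stable. We draw consequences from the Poisson form of the inverse problem (see e.g.\ \cite{He}).

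For each $t$, the pull-back of the canonical bracket by the Legendre map of $L$ is a Poisson bracket with
\[
\{q^i,q^j\}=0,\qquad \{q^i,v^j\}=g^{ij},
\]
where $(g^{ij})=g^{-1}$. The flow $\Phi_t$ of the closed loop carries the bracket at time $0$ to the bracket at time $t$. Equivalently, $\Gamma=\partial_t+v\cdot\partial_q+f\cdot\partial_v$ satisfies
\[
\Gamma\{A,B\}=\{\Gamma A,B\}+\{A,\Gamma B\}.
\]
By exponential stability there are constants $C,c>0$ such that $|\Phi_t(\xi)|\le Ce^{-ct}|\xi|$ and $|D\Phi_t(\xi)|\le Ce^{-ct}$ for $t\geq 0$ and $\xi$ in a small open ball around the origin. Let $\Omega$ be the set of the corresponding points $(t,\Phi_t(\xi))$. It is a neighborhood of $\{(t,0):t\ge0\}$. Since $g^{ij}(t,\Phi_t(\xi))$ is the bracket of $q^i\circ\Phi_t$ and $v^j\circ\Phi_t$ at time $0$, we have
\begin{equation}\label{decay}
|g^{ij}|\le C'e^{-2ct}\qquad\text{on }\Omega .
\end{equation}

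\begin{prop}\label{null}
At $\xi=0$ we have $\theta^\alpha_i\,g^{ij}\,\theta^\beta_j=0$ for all $t,\alpha,\beta$. The multiplier depends on time and is indefinite, and $r\le n/2$.
\end{prop}

\begin{proof}
Put $x^\alpha=\theta^\alpha(0)\cdot q$. The expression in the statement is the value of $\{x^\alpha,\Gamma x^\beta\}$ at $\xi=0$, and it is symmetric in $\alpha,\beta$. Its time derivative is the value of
\[
\{\Gamma x^\alpha,\Gamma x^\beta\}+\{x^\alpha,\Gamma^2x^\beta\}
\]
at $\xi=0$. By (\ref{con}), $\Gamma^2x^\beta$ is a linear function of $q$ plus $O(2)$, so the second term vanishes there. The first term is skew in $\alpha,\beta$, so the derivative is zero. The expression is therefore constant, and by (\ref{decay}) the constant is zero.

Thus $g^{-1}$ has a totally isotropic subspace of dimension $r$, which gives indefiniteness and $r\le n/2$. The dependence on time follows from (\ref{decay}).
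\end{proof}

This already excludes, for instance, the double pendulum on a cart, where $n=3$ and $r=2$. For $r\le n/2$ we need a nonlinear obstruction. An example with $r=2$ in \cite{AK} has only trivial solutions of the matching conditions of mechanical type. The following examples exclude all Lagrangians.

\begin{thm}\label{counter}
Let $2\le r<n$. On $\R^r\times\R^{n-r}$, with coordinates $(w_1,\dots,w_r,y)$, consider
\[
\cL=\tfrac12\sum_{\alpha=1}^r\dot w_\alpha^2+\tfrac12\big(1+w_r^2|y|^2\big)|\dot y|^2+w_1w_2+\dots+w_{r-1}w_r+w_ry_1,
\]
where all the variables $y$ are actuated. The linearization at the origin is controllable, but no smooth feedback that makes the origin exponentially stable is variational.
\end{thm}

\begin{proof}
In the linearization the even derivatives of $w_1$ successively determine $w_2,\dots,w_r,y_1$, while $\ddot y$ is free. It is therefore controllable.

Suppose that a feedback as in the statement is variational. Write $w=w_1$ and $x=w_r$. The first and the last unactuated equations are
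\[
\ddot w=w_2,\qquad \ddot x=w_{r-1}+y_1+x|y|^2|\dot y|^2 .
\]
Let $Y^j=\{w,v^j\}$ be the first row of $g^{-1}$, and let $Y_y$ be its part along $y$. By Proposition~\ref{null} the other components of $Y$ vanish at $\xi=0$. We will show that $\eta(t)=Y_y(t,0)$ vanishes too, which contradicts the invertibility of $g^{-1}$.

Since $\Gamma\{w,\dot w\}=\{w,w_2\}=0$, (\ref{decay}) gives $\{w,\dot w\}=0$ on $\Omega$. Put $\phi=\{x,\dot w\}=\{w,\dot x\}$. The Jacobi identity for $w,x,\dot w$ gives $\{w,\phi\}=0$. The two expressions for $\phi$ give
\[
\Gamma\phi=\{\dot x,\dot w\},\qquad \Gamma\phi=\{\dot w,\dot x\}+\{w,\Gamma\dot x\},
\]
and their sum yields $\Gamma\phi=x|y|^2\,Y_y\cdot\dot y$. We integrate this along a trajectory from time $t$ to infinity. By (\ref{decay}), $Y$ is bounded and $\phi$ tends to zero, so $\phi(t,\cdot)=O(4)$ for each $t$.

The vector fields $\{\Gamma^jw,\cdot\,\}$, $j=0,1,2$, are mapped one to the next by commutation with $\Gamma$. Let $D_j$ be their values at $\xi=0$, seen as vector fields whose coefficients depend only on $t$. Then $D_0=\eta\cdot\partial_{\dot y}$, the field $D_1+\eta\cdot\partial_y$ contains only $v$-derivatives, and so does $D_2$, because $\Gamma^2w=w_2$. Let $\bar\Gamma$ be $\partial_t$ plus the linear part of the closed loop, and let $\bar\phi$ be the quartic Taylor term of $\phi$. The terms of lowest order in the relations above are
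\[
[\bar\Gamma,D_j]=D_{j+1}\quad (j=0,1),\qquad D_0\bar\phi=0,\qquad \bar\Gamma\bar\phi=b:=x|y|^2\,\eta\cdot\dot y .
\]
With $\kappa=D_0b=x|y|^2|\eta|^2$ we obtain
\[
D_1\bar\phi=-\kappa,\qquad D_2\bar\phi=-\bar\Gamma\kappa-D_1b .
\]
The fields $D_1$ and $D_2$ commute, and $D_2\kappa=0$. Hence $D_1(\bar\Gamma\kappa+D_1b)=0$. We differentiate this with respect to $\dot x$. Since $b$ does not depend on $\dot x$, and $\partial_{\dot x}\bar\Gamma\kappa=|y|^2|\eta|^2$, we find
\[
0=D_1\big(|y|^2|\eta|^2\big)=-2(\eta\cdot y)|\eta|^2
\]
for all $y$. Therefore $\eta=0$.
\end{proof}

\section{Exponential stability}\label{secExp}

From now on $r=1$. Proposition~\ref{null} suggests that we start from a quadratic Lagrangian for which $\theta(0)$ is a null covector. The matching equation (\ref{match}) is singular at the equilibrium, so the Cauchy--Kovalevskaya theorem does not apply. We solve it by majorants, in the spirit of the theory of nonlinear Fuchsian equations \cite{GT}.

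\begin{thm}\label{main}
Let the system (\ref{sys}) be analytic, with $r=1$ and $n\ge2$ arbitrary. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The linearization at the origin is controllable.
\item[(ii)] Some feedback makes the origin exponentially stable.
\item[(iii)] For every $k>0$ there is an analytic feedback that makes the origin exponentially stable and whose closed loop is variational, with a Lagrangian $e^{kt}K(q,v)$ where $K$ is analytic.
\end{enumerate}
In (iii) the eigenvalues of the linearized closed loop can be taken real and arbitrarily close to $-k/2$.
\end{thm}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma~\ref{contr}. Assume (i), and use the linear coordinates $(x,y,z_3,\dots,z_n)$ from the proof of that lemma. In them $\theta=dx+O(1)$ and $F=y+O(2)$.

\medskip\noindent\emph{Step 1: the linear system.} Choose distinct numbers $\mu_1,\dots,\mu_n$ in $(0,k^2/4)$, and put
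\begin{equation}\label{K0}
K_0=\dot x\dot y+ky\dot x+\tfrac12y^2+\tfrac12(\mu_1+\mu_2)\dot x^2-\tfrac12\mu_1\mu_2x^2+\tfrac12\sum_{j\ge3}(\dot z_j^2-\mu_jz_j^2).
\end{equation}
The Hessian in the velocities is invertible and maps $\partial_y$ to $dx$. The Euler--Lagrange equations of $e^{kt}K_0$ are
\begin{equation}\label{EL0}
\begin{aligned}
\ddot x&=y,\qquad \ddot z_j=-k\dot z_j-\mu_jz_j,\\
\ddot y&=-2k\dot y-k^2y-(\mu_1+\mu_2)(y+k\dot x)-\mu_1\mu_2x .
\end{aligned}
\end{equation}
In particular $K_0$ solves (\ref{match}) for $\theta=dx$ and $F=y$. The characteristic polynomial of (\ref{EL0}) is $\prod_{j=1}^n(s^2+ks+\mu_j)$. Its roots $-\lambda_1,\dots,-\lambda_{2n}$ are real and distinct, with $0<\lambda_i<k$. They are close to $-k/2$ if the $\mu_j$ are close to $k^2/4$.

Let $\Gamma_0$ be the vector field of (\ref{EL0}). There are real linear coordinates $\xi_1,\dots,\xi_{2n}$ on the state space in which
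\[
\Gamma_0=-\Lambda,\qquad \Lambda=\sum_i\lambda_i\xi_i\partial_i,\qquad \partial_{\dot y}=\sum_ia_i\partial_i
\]
for certain constants $a_i$. By (\ref{lin}), the derivative of the matching operator of the linear system at $K_0$ is $P=(\Gamma_0+k)\partial_{\dot y}-\partial_y$. From (\ref{EL0}) we have $[\partial_{\dot y},\Gamma_0]=\partial_y-2k\partial_{\dot y}$, so that $\partial_y=\sum_ia_i(2k-\lambda_i)\partial_i$. Therefore
\begin{equation}\label{P}
P=-\sum_ia_iN_i\partial_i,\qquad N_i=\Lambda+k-\lambda_i .
\end{equation}
Let $c=\min_i\min(\lambda_i,k-\lambda_i)>0$. Each $N_i$ multiplies a monomial of degree $m$ by a number between $c(m+1)$ and $k(m+1)$. Reordering and rescaling the $\xi_i$ does not change the form of $\Lambda$, so we may assume that
\[
a_1=1,\qquad \sum_{i\ge2}|a_i|\le \frac{c}{2k}.
\]

\noindent\emph{Step 2: a right inverse that gains two derivatives.} For a homogeneous polynomial $p$ of degree $m$, let $|p|$ be the least constant $C$ such that each coefficient of $p$ is bounded in absolute value by the corresponding coefficient of $C(\xi_1+\dots+\xi_{2n})^m$. Let $Jp=\int_0^{\xi_1}p\,d\xi_1$. Directly from the definition,
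\begin{gather*}
|pp'|\le|p|\,|p'|,\qquad |\partial_ip|\le m|p|,\qquad |Jp|\le\frac{|p|}{m+1},\\
|N_ip|\le k(m+1)|p|,\qquad |N_1^{-1}p|\le\frac{|p|}{c(m+1)} .
\end{gather*}
Put $S=-JN_1^{-1}$. By (\ref{P}),
\[
PS=1+\sum_{i\ge2}a_iN_i\partial_iJN_1^{-1}.
\]
The sum preserves the degree, and in each degree its norm is at most $(k/c)\sum_{i\ge2}|a_i|\le\frac12$. Hence $T=S(PS)^{-1}$ is well defined, raises the degree by one, and satisfies
\begin{equation}\label{T}
PT=1,\qquad |Tp|\le\frac{2|p|}{c(m+1)^2}.
\end{equation}

Let $\cB$ be the Banach algebra of real power series $h=\sum_mh_m$ with $\|h\|=\sum_m|h_m|<\infty$, where $h_m$ is homogeneous of degree $m$. Its elements converge for $\sum_i|\xi_i|<1$. Let $\cB_2$ be the closed subspace on which $h_0=h_1=0$. By (\ref{T}), the maps that send $h\in\cB_2$ to $Th$ and to its first and second partial derivatives are bounded linear maps into $\cB$. Moreover $Th=O(3)$.

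\medskip\noindent\emph{Step 3: the nonlinear system.} In the coordinates $q/\varepsilon$, equation (\ref{con}) has the coefficients
\[
\theta_\varepsilon(q)=\theta(\varepsilon q),\qquad F_\varepsilon(q,v)=\varepsilon^{-1}F(\varepsilon q,\varepsilon v).
\]
The norm $|p|$ is at most the largest absolute value of a coefficient of $p$. Since $\theta$ and $F$ are analytic, $\theta_\varepsilon$ and $F_\varepsilon$ are therefore convergent power series in $\varepsilon$ with values in $\cB$. At $\varepsilon=0$ they equal $dx$ and $y$. Let $\cM_k^\varepsilon$ be the corresponding matching operator, and put
\[
G(\varepsilon,h)=\cM^\varepsilon_k(K_0+Th),\qquad h\in\cB_2 .
\]
This expression is built from $\theta_\varepsilon$, $F_\varepsilon$, $v$ and the first and second derivatives of $K_0+Th$ by sums, products and the inversion of a matrix close to $(K_0)_{vv}$. Hence $G$ is an analytic map from a neighborhood of $(0,0)$ into $\cB$.

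The terms of degree $0$ and $1$ of $G(\varepsilon,h)$ do not depend on $\varepsilon$ or $h$, because $Th=O(3)$, $\cE_k(K_0)=O(1)$, $\theta_\varepsilon=dx+O(1)$ and $F_\varepsilon=y+O(2)$. They vanish by Step 1, so $G$ takes its values in $\cB_2$. We have $G(0,0)=0$, and the derivative of $G$ with respect to $h$ at $(0,0)$ is $PT=1$. By the implicit function theorem, for small $\varepsilon>0$ there is an $h\in\cB_2$ with $G(\varepsilon,h)=0$.

The function $K(q,v)=\varepsilon^2(K_0+Th)(q/\varepsilon,v/\varepsilon)$ is then an analytic solution of (\ref{match}) with $K=K_0+O(3)$. The Euler--Lagrange equations of $e^{kt}K$ define an analytic feedback. Their linearization is (\ref{EL0}), so the origin is exponentially stable.
\end{proof}

The multiplier $e^{kt}K_{vv}$ has exactly one negative eigenvalue, which is the least number that Proposition~\ref{null} allows.

\section{Lyapunov stability}\label{secLyap}

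With a time-independent Lagrangian the best one can expect is Lyapunov stability. For $n=2$ this can be achieved without a cyclic variable. We use the `basic' solutions of \cite{AK} and make their linearization oscillatory, as in \cite{Gh}. The energy is then indefinite, so the linearization does not decide stability. We rely instead on the following theorem of Arnold \cite{Ar} (for a proof see \cite{MS}).

\begin{quote}
Let an analytic Hamiltonian with two degrees of freedom have the Birkhoff normal form $\omega_1I_1-\omega_2I_2+H_4(I_1,I_2)+O(5)$, where $\omega_1,\omega_2>0$ and $H_4$ is a quadratic form in the actions. If $H_4(\omega_2,\omega_1)\ne0$, then the equilibrium is Lyapunov stable.
\end{quote}

\begin{prop}\label{kam}
Let (\ref{sys}) be analytic, with $n=2$, $r=1$ and a controllable linearization. There is a feedback, quadratic in the velocities, that makes the origin Lyapunov stable and whose closed loop is variational, with a time-independent Lagrangian $\frac12g(v,v)-U(q)$.
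\end{prop}

\begin{proof}
After rescaling $X$ we may choose coordinates $(x,z)$ in which $X=\partial_x$ and $a(0)$ is the identity. Put $\alpha=V_{xx}(0)$ and $b=V_{xz}(0)$. By Lemma~\ref{contr}, $b\ne0$. Consider
\[
L=\cL+\tfrac12(\mu-1)\dot z^2+V_z(0)z-\tfrac12\big(\kappa-V_{zz}(0)\big)z^2-cz^4,\qquad \mu\ne0 .
\]
Its $x$-equation is that of $\cL$, so it defines a feedback, which is quadratic in $v$. The frequencies $\omega$ of the linearization solve $(\alpha-\omega^2)(\kappa-\mu\omega^2)=b^2$. Choose $\omega_1,\omega_2>0$ with an irrational ratio and with $\omega_j^2>\alpha$. These are the frequencies if we take
\[
\mu=-\frac{b^2}{(\omega_1^2-\alpha)(\omega_2^2-\alpha)},\qquad \kappa=\mu(\omega_1^2+\omega_2^2-\alpha).
\]
The two normal modes are orthogonal for the indefinite matrix $\operatorname{diag}(1,\mu)$. After relabelling them if necessary, the quadratic part of the Hamiltonian is therefore $\omega_1I_1-\omega_2I_2$. There are no resonances, so the Birkhoff normal form exists.

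The Hamiltonian depends on $c$ only through the term $cz^4$. This adds to $H_4$ the product of $c$ and the average of $z^4$ over the tori of the linearized system. That average is positive when $I_1,I_2>0$. Hence $H_4(\omega_2,\omega_1)\neq0$ for all but one value of $c$.
\end{proof}

\section{Asymptotic stability}\label{secAs}

We now want the energy $E_L=v\cdot L_v-L$ to be a Lyapunov function. As in the section on asymptotic stability of \cite{FM}, we look for a closed loop of the form
\begin{equation}\label{ray}
E(L)+D_v=0,
\end{equation}
where $L(q,v)$ is a Lagrangian and $D(q,v)$ is a Rayleigh function. Along its solutions $\dot E_L=-v\cdot D_v$. The first step below resembles the constructions in \cite{AKW,Chang1}. In \cite{Chang1} the remaining mismatch is absorbed by a gyroscopic force. We absorb it by a term in $L$ that is cubic in the velocities. Analyticity is not needed here.

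\begin{thm}\label{diss}
Let (\ref{sys}) be smooth, with $r=1$ and a controllable linearization. There is a feedback whose closed loop has the form (\ref{ray}), with smooth $L$ and $D$, such that near the origin
\begin{enumerate}
\item[(i)] $L_{vv}$ is positive-definite and $E_L$ has a non-degenerate minimum at the origin;
\item[(ii)] $v\cdot D_v>0$ whenever $v\ne0$;
\item[(iii)] the origin is exponentially stable.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the mechanical part.} By Lemma~\ref{contr} there is a vector field $Y$ with $\theta(Y)=1$ and $Y(W)>0$ at the origin. Put $\nu=\theta(Y)$. After multiplying $Y$ by a suitable function that equals $1$ at the origin, we also have $Y(\nu)=(\Lie_Xa)(Y,Y)$ at the origin. Choose coordinates $(\sigma,z)\in\R\times\R^{n-1}$ with $Y=\partial_\sigma$ and $\theta(0)=d\sigma$. Then $b=W_z(0)$ is not zero, again by Lemma~\ref{contr}. We use $s=\theta\cdot v/\nu$ and $\dot z$ as velocity coordinates. Put
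\[
L_1=\tfrac12g(v,v)-V_1,\qquad g(v,v)=\nu s^2+|\dot z|^2,\qquad V_1=\int_0^\sigma W\,d\sigma+\tfrac12z\cdot Nz .
\]
Since $W_\sigma(0)>0$, a sufficiently large symmetric matrix $N$ gives $V_1$ a non-degenerate minimum at the origin. We have $g(Y,\cdot)=\theta$ and $Y(V_1)=W$, so (\ref{noether}) gives
\begin{equation}\label{R}
\cM_0(L_1)=R(v,v),\qquad R=\tfrac12(\Lie_Xa-\Lie_Yg).
\end{equation}
Since $(\Lie_Yg)(Y,Y)=Y(\nu)$, the function $R(Y,Y)$ vanishes at the origin.

The linearized Euler--Lagrange equations of $L_1$ are $\dot s=e$ and $\ddot z=d$, where
\[
e=-W_\sigma(0)\sigma-b\cdot z,\qquad d=-b\sigma-Nz .
\]
The pair $(e,d)$ is a system of linear coordinates for $q$. By (\ref{lin}), the derivative of $\cM_0$ at $L_1$ is, to lowest order,
\begin{equation}\label{P0}
P_0=\Gamma_0\partial_s-\partial_\sigma,\qquad \Gamma_0=s\partial_\sigma+\dot z\cdot\partial_z+e\partial_s+d\cdot\partial_{\dot z}.
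\end{equation}

\noindent\emph{Step 2: the cubic term.} Since $b\ne0$, there is a vector $\ell$ with $\partial_\sigma(e+\ell\cdot d)=1$. Put
\[
B=(e+\ell\cdot d)s^3+s^2(d-3e\ell)\cdot\dot z,\qquad L=L_1-cB,\qquad M=-\cM_0(L),
\]
where $c>0$. Property (i) holds because $B=O(4)$. We have $M=-R(v,v)+cP_0B+O(4)$, and $M=0$ when $v=0$. For $\dot z=0$, formula (\ref{P0}) gives
\[
P_0B=2s^3+6s(e+\ell\cdot d)e+2s(d-3e\ell)\cdot d=2s\big(s^2+3e^2+|d|^2\big).
\]
For $\dot z=0$ we also have $R(v,v)=s^2R(Y,Y)=O(s^2|q|)$, and the remainder $O(4)$ is divisible by $s$. Put $\rho^2=s^2+|q|^2$. We can thus fix $c$ so large that $sM\ge s^2\rho^2$ near the origin when $\dot z=0$. Since $M=O(2)$, it follows that
\begin{equation}\label{sM}
sM\ge s^2\rho^2-C|s||\dot z||\xi|
\end{equation}
in a full neighborhood of the origin.

\medskip\noindent\emph{Step 3: the Rayleigh function.} Equation (\ref{ray}) implies (\ref{con}) if and only if $AD=M$, where $A=Y_L\cdot\partial_v$. Since $B_{vv}=O(|q||v|)$, the vector field $A-\partial_s$ has coefficients $O(|q||v|)$. By the method of characteristics there are smooth functions $D_1,D_2$ with
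\[
AD_1=0,\quad D_1|_{s=0}=\tfrac12|\dot z|^2,\qquad AD_2=M,\quad D_2|_{s=0}=0 .
\]
We take $D=\kappa D_1+D_2$, with $\kappa>0$ to be chosen. Comparing terms of lowest order gives
\[
D_1=\tfrac12|\dot z|^2+s\,O(3),\qquad D_2=s\,O(2).
\]
Also $D_v=0$ when $v=0$, because $M=0$ there. It follows that $|D_v|\le C_\kappa(|\dot z|+|v||\xi|)$. Here and below, only the constants with a subscript $\kappa$ depend on $\kappa$.

Put $\mathcal N=|\dot z|^2+s^2\rho^2$. Then $|s||\dot z||\xi|\le C\mathcal N$ and $|s||q||v|^2\le C\mathcal N$ near the origin, and hence
\begin{align*}
sD_s&\ge sM-C|s||q||v||D_v|\ge sM-C_\kappa|\xi|\mathcal N,\\
\dot z\cdot D_{\dot z}&\ge\kappa|\dot z|^2-C|s||\dot z||\xi|-C_\kappa|\xi|\mathcal N .
\end{align*}
We add these inequalities and use (\ref{sM}). Since $C|s||\dot z||\xi|\le\frac12s^2\rho^2+C'|\dot z|^2$ near the origin, a sufficiently large $\kappa$ gives
\[
v\cdot D_v=sD_s+\dot z\cdot D_{\dot z}\ge\big(\tfrac12-C_\kappa|\xi|\big)\mathcal N .
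\]
This proves (ii).

The linearization of (\ref{ray}) is $\dot s=e$, $\ddot z=d-\kappa\dot z$. Its energy is positive-definite and has derivative $-\kappa|\dot z|^2$. On a solution with $\dot z\equiv0$ we have $d\equiv0$. Then $\sigma$ is constant, because $b\neq0$, so $s\equiv0$ and $e\equiv0$, and the solution is zero. By LaSalle's principle the linearization is asymptotically stable, which proves (iii).
\end{proof}

We do not know whether one can always keep (i) and take $D=0$. There is, however, no obstruction of finite order.

\begin{prop}\label{formal}
Under the assumptions of Theorem~\ref{diss} there is a smooth Lagrangian $L(q,v)$ with property (i) for which $\cM_0(L)$ vanishes to infinite order at the origin.
\end{prop}

\begin{proof}
Rotate $z$ so that $b$ lies along the first axis, and take $N$ diagonal and large. By varying first $N_{11}$ and then the other entries we can make the $n$ frequencies of $\Gamma_0$ rationally independent. Call a function even or odd according to its parity in $v$. The operator $\Gamma_0$ on polynomials is semisimple and reverses parity. Its kernel is generated by the energies of the normal modes, which are even. Every odd polynomial is therefore the image under $\Gamma_0$ of an even one.

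Let $p$ be even and homogeneous of degree $m\ge2$. Choose an even homogeneous $U_1$ of degree $m+1$ with $\Gamma_0\partial_s^2U_1=\partial_sp$. By (\ref{P0}) we have $\partial_sP_0=\Gamma_0\partial_s^2$, so $p-P_0U_1$ does not depend on $s$. Hence $p-P_0U_1=P_0U_2$, where $U_2=-\int_0^\sigma(p-P_0U_1)\,d\sigma$ is even. Thus $P_0$ maps the even homogeneous polynomials of degree $m+1$ onto those of degree $m$.

If $L$ is even, so is $\cM_0(L)$. Starting from $L_1$ and (\ref{R}), we can therefore remove the Taylor terms of $\cM_0(L)$ one degree at a time, by adding terms of degree at least three to $L$. Borel's lemma completes the proof.
\end{proof}

\section{Examples}\label{secEx}

\subsection{Systems with an actuated cyclic variable}

The systems of \cite{FM} have an actuated cyclic variable $q^1$, and $a$ and $V$ depend only on $q^2$. Here $\theta=a_{12}dq^1+a_{22}dq^2$ and $W=V'$, so the linearization is controllable if and only if $a_{12}(0)V''(0)\ne0$. This holds for the inverted pendulum on a cart and for the inertia wheel pendulum. All our existence results apply to them, and they stabilize the cyclic variable as well.

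For the inertia wheel pendulum, Theorem~\ref{main} is explicit. With pendulum angle $\psi$, wheel angle $\chi$ and positive constants $c_i$, the unactuated equation is $c_1\ddot\psi+c_2\ddot\chi=c_3\sin\psi$. In the coordinates $x=c_1\psi+c_2\chi$ and $y=c_3\sin\psi$ it becomes $\ddot x=y$. We may therefore take $K=K_0$ from (\ref{K0}), and the closed loop is (\ref{EL0}).

\subsection{The acrobot}

{\bf Definition of the system.} The acrobot is a double pendulum with an unactuated shoulder angle $x$ and an actuated elbow angle $y$. With positive constants $c_i$,
\begin{gather*}
a_{11}=c_1+c_2+2c_3\cos y,\qquad a_{12}=c_2+c_3\cos y,\qquad a_{22}=c_2,\\
V=c_4\cos x+c_5\cos(x+y).
\end{gather*}
We have $X=\partial_x$, $\Lie_Xa=0$ and $d\theta=2c_3\sin y\,dx\wedge dy$. The upright position is linearly controllable when $c_4(c_2+c_3)\ne c_5(c_1+c_3)$, which we assume.

\medskip\noindent{\bf Quadratic Lagrangians do not suffice.} We show that for this system neither Theorem~\ref{main} nor Theorem~\ref{diss} holds with a Lagrangian of mechanical type. Related failures of the matching conditions appear in \cite{AK,Gh}.

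Let $g$ be the closed-loop metric and $Y=g^{-1}\theta$, and suppose that
\begin{equation}\label{lam}
(\Lie_Yg)(Y,\cdot)=0 .
\end{equation}
Then $\Lie_Y\theta=0$, so $\Lie_Yd\theta=0$, that is, $\partial_x(Y^x\sin y)+\partial_y(Y^y\sin y)=0$. Hence $Y^y=0$ at the origin, and there $\theta(Y)=a_{11}Y^x\ne0$.

Suppose first that an exponentially stable closed loop has a Lagrangian that is a polynomial of degree two in $v$, possibly depending on time. By (\ref{noether}), the terms quadratic in $v$ in (\ref{con}) give $\Lie_Yg=0$ for each $t$. Thus (\ref{lam}) holds and $\theta(Y)\ne0$ at the origin, contrary to Proposition~\ref{null}.

Suppose next that a closed loop has the form (\ref{ray}), where $L=\frac12g(v,v)-U$ has property (i) of Theorem~\ref{diss} and $\Delta:=v\cdot D_v\ge0$. The last condition forces $D_v=0$ at $v=0$. By (\ref{noether}) and (\ref{con}) we then have $Y(U)=W$ and $Y\cdot D_v=\frac12(\Lie_Yg)(v,v)$.

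On the line $v=sY$ this gives $\Delta=\frac12s^3(\Lie_Yg)(Y,Y)$, which is non-negative for both signs of $s$ only if it vanishes. The line thus consists of minima of $\Delta$, and $\Delta_v=0$ on it. Differentiating $Y\cdot\Delta_v=\frac32(\Lie_Yg)(v,v)$ with respect to $v$ at a point of the line now gives (\ref{lam}). Since $g$ is positive-definite, $Y^x(0)>0$. But then the Hessian of $U$ at the origin takes the value $Y(W)=-Y^x(0)(c_4+c_5)<0$ on $Y$, which contradicts (i).

\section{Conclusions and future directions}

For systems with one degree of underactuation and a controllable linearization we have found, without any symmetry,
\begin{itemize}
\item a variational and exponentially stable closed loop, for analytic systems in any dimension;
\item a variational and Lyapunov stable closed loop with a time-independent Lagrangian, for analytic systems in dimension two;
\item an exponentially stable closed loop with a definite energy and a Rayleigh function, for smooth systems in any dimension.
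\end{itemize}
The first statement is false for every higher degree of underactuation.

Two questions remain open. The first is whether Theorem~\ref{main} holds for smooth systems. Our proof uses analyticity in an essential way.

The second is whether one can always find a time-independent Lagrangian with definite energy and no dissipation at all. This is achieved, modulo the symmetry, for the examples of \cite{FM}, and our results do not prove it in general. The acrobot shows that such a Lagrangian cannot always be of mechanical type, and Proposition~\ref{formal} shows that one exists as a formal power series. The proof of Theorem~\ref{main} does not apply, because for $k=0$ and imaginary eigenvalues the operators $N_i$ in (\ref{P}) no longer gain a derivative and small divisors appear.

\end{document}
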